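# Nonabelian stable envelopes and vertex functions for orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okounkov expressed vertex functions with descendents of a symplectic reduction as Mellin–Barnes integrals of nonabelian elliptic stable envelopes, assuming a free action, Kirwan surjectivity, and a polarization. We prove this identity without these three assumptions, for every anomaly-free symplectic representation of a connected reductive group whose reduction is an orbifold, and on an explicit domain of convergence. For an arbitrary stability condition, we also locate the poles of the stable envelope and compute the divisor of its determinant.

## 1. Introduction

### 1.1. Interpolation at torsion points

**1.1.1.** Let $0<|q|<1$, $0<|b|<1$, $r\ge1$, and put $\phi(x)=\prod_{n\ge0}(1-q^nx)$. A holomorphic function on $\mathbb C^\times$ satisfying
$$f(qx)=z\,q^{-r^2/2}x^{-r^2}f(x)$$
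is determined by its values at the $r^2$ points of $E=\mathbb C^\times/q^{\mathbb Z}$ where $x^r=b$, unless the monomial
$$\delta=z\,(-q^{1/2}/b)^r$$
lies in $q^{\mathbb Z}$. The same monomial controls the integral
$$\int_{|x|=1}\frac{f(x)}{\phi(bx^{-r})\,\phi(bx^r)}\,\frac{dx}{2\pi ix},$$
which for $|\delta|<1$ is the sum of its residues at $x^r=bq^n$, $n\geq0$.

**1.1.2.** Behind this example is the action of $\mathbb C^\times$ on $T^*\mathbb C$ with weights $\pm r$, whose symplectic reduction is $B\mu_r$. The residues at $x^r=bq^n$ count quasimaps of degree $n/r$. The K-theory of $B\mu_r$ has rank only $r$, and it is the K-theory of its inertia stack that matches the $r^2$ interpolation points. We show that this picture holds for all connected reductive groups.

### 1.2. Results

**1.2.1.** Let a connected reductive group $G$ act on a smooth variety $X$. Given a polarization, Theorems 1 and 2 of [O1] state that restriction of elliptic cohomology classes to the semistable locus is injective with torsion cokernel. The inverse map is the nonabelian stable envelope.

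Theorem 3 of [O1] identifies it with the vertex with descendents, near the origin in the Kähler variables. That theorem is proved under three assumptions [O1, §3.1.5]:

1. $G$ acts freely on the semistable part of $\mu^{-1}(0)$;
2. hyperkähler Kirwan surjectivity holds;
3. $X$ has an equivariant polarization.

The extension to finite stabilizers is suggested there, but not carried out.

**1.2.2.** We take $X$ to be a representation. In place of a polarization we impose only the parity condition (2) below, without which no line bundle of the required degree exists.

Theorem 1 replaces "torsion cokernel" by an exact statement, with no hypothesis on stabilizers. The stable envelope is regular away from explicit divisors $\delta_\sigma\in q^{\mathbb Z}$, indexed by rays of the arrangement of weights and roots. We compute the multiplicity of each divisor in the determinant of the derived restriction map.

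Theorem 2 is the main result. It proves the integral formula whenever the quotient is an orbifold, without assumptions 1–3, on a domain given by explicit inequalities for the same monomials $\delta_\sigma$. The meromorphic continuation and the monodromy of orbifold vertex functions follow.

**1.2.3.** Unlike [O1], we do not treat nonlinear $X$. For an integral formula with unrestricted test classes, linearity is forced. Indeed, the character of $\mathbb C[X]$ converges on the contour only if the equivariant torus contracts $X$ to a point, and a smooth affine $X$ is then a representation by Luna's slice theorem. As in [O1], descendents are tautological classes, and the monodromy statement concerns the vertex functions they produce.

### 1.3. Earlier work

**1.3.1.** Elliptic stable envelopes were introduced in [AO1] and revisited in [O2]. The form of the integral formula was anticipated in [AO2]. For orbifolds, the closest result is that of Aleshkin and Liu [AL], who treat $G=\mathbb C^\times$ and introduce the orbifold elliptic Chern character and $q$-Gamma class in that case. Determinant formulas for elliptic weight functions of $\mathfrak{sl}_2$ go back to [TV]. Nonabelian stable envelopes in critical cohomology and K-theory are studied in [COZZ].

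**1.3.2.** The proof of Theorem 1 follows the induction of [O1] over the unstable strata. We run it in cohomology with supports, using the Atiyah–Bott argument [AB]. Halpern-Leistner's Kirwan surjectivity for Borel–Moore homology [HL] is the model for this.

The proof of Theorem 2 differs from that in [O1]. We shift the contour by a residue calculus in the style of Langlands and Heckman–Opdam [HO]; compare also [Pa]. Each resulting Jeffrey–Kirwan residue [JK] is an integral over a toric orbifold. We localize it to a fixed locus of quasimaps by combining Martin's argument [Ma] with the superpotential used in [O1].

## 2. Nonabelian stable envelopes

### 2.1. Setup

**2.1.1.** Fix $\log q$ and set $\vartheta(v)=\phi(qv)\phi(1/v)$. Then
$$\vartheta(1/v)=\vartheta(v/q),\qquad \vartheta(q^dv)=q^{-d^2/2}(-q^{1/2}v)^{-d}\,\vartheta(v).\tag{1}$$
We extend $\phi$ and $\vartheta$ multiplicatively to virtual representations.

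Let $G$ be connected reductive, with maximal torus $T$, Weyl group $W$, cocharacter lattice $\Lambda$, and maximal compact subgroup $K$. Fix a rational $W$-invariant inner product on $\Lambda_{\mathbb R}$. Let $A$ be a torus and $X$ a representation of $G\times A$ on which $G$ acts with finite kernel. Weights are written $v=v(x,a)$, with $x\in T$ and $a\in A$. We treat two cases at once.

- *Smooth case:* $X$ is self-dual as a $G$-module, $R=0$, and $\mu=0$.
- *Symplectic case:* $X$ has a $G$-invariant symplectic form scaled by $A$, and $\mu:X\to R^\vee$ is the quadratic moment map. Here $R=\hbar\otimes\mathfrak g$, with $\hbar$ the character of $A$ that makes $\mu$ equivariant.

Put $Y=\mu^{-1}(0)$. Given a character $\theta$ of $G$, a point $y$ is semistable if $\langle\theta,\sigma\rangle\ge0$ whenever $\lim_{t\to0}\sigma(t)y$ exists.

**2.1.2.** Define
$$\mathcal N=X+q^{-1}R-\mathfrak g,\qquad Q(\lambda,\lambda')=\tfrac12\sum_{v\in\mathcal N}\langle v,\lambda\rangle\langle v,\lambda'\rangle .$$
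The form $Q$ is integral by self-duality. We assume throughout that
$$Q(\alpha^\vee,\alpha^\vee)\in2\mathbb Z\quad\text{for every coroot }\alpha^\vee .\tag{2}$$
Equivalently, $\operatorname{tr}_X(\alpha^\vee)^2\in4\mathbb Z$. This is the anomaly cancellation condition; compare [BDFRT]. It follows from the existence of a polarization.

Condition (2) is necessary for $Q$ to be the degree of a line bundle on $\operatorname{Ell}_G(\mathrm{pt})=E_T/W$, where $E_T=T/q^\Lambda$. Indeed, $\alpha^\vee:E\to E_T/W$ factors through the double cover $E\to\mathbb P^1$.

**2.1.3.** Let $\mathsf Z=\operatorname{Hom}(G,\mathbb C^\times)\otimes\mathbb C^\times$ be the Kähler torus, and put $\mathsf B=A\times\mathsf Z$. All projections to $\mathsf B$ are denoted by $\pi$. Let $\mathcal S$ be the $W$-equivariant line bundle on $E_T\times\mathsf B$ whose sections satisfy
$$f(q^\lambda x)=z^\lambda\,q^{-Q(\lambda,\lambda)/2}\,x^{-Q\lambda}f(x),\qquad\lambda\in\Lambda .\tag{3}$$
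We call the factor in (3) the multiplier for $\lambda$. Let $\Theta(V)$ be the line bundle with the multipliers of $\vartheta(V)$. When a polarization exists, $\mathcal S$ is the bundle of [O1], up to a monomial change of $z$.

Let $L\supset T$ be a Levi subgroup. Call a $W_L$-equivariant line bundle *admissible* if, for each root $\alpha$ of $L$, the reflection $s_\alpha$ acts trivially on its fibers over $x^\alpha\in q^{\mathbb Z}$.

The bundle $\mathcal S$ is admissible. If $x^\alpha=q^n$, then $s_\alpha x=q^{-n\alpha^\vee}x$. By (2), $Q\alpha^\vee=k\alpha$ with $k\in\mathbb Z$, so the multiplier is $q^{-n^2k}x^{nk\alpha}=1$. The same computation shows that $\Theta(V)$ is admissible for any virtual $L\times A$-module $V$.

**2.1.4.** We use Grojnowski's elliptic cohomology [Gr, Ga], with groups replaced by their maximal compact subgroups. It assigns to a pair of $T\times A$-spaces a $\mathbb Z/2$-graded coherent sheaf $\operatorname{Ell}(M,M')$, which we pull back to $E_T\times\mathsf B$.

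For $(p,a)\in T\times A$, let $M^p$ be the fixed locus of the subgroup cut out by all characters $v$ with $v(p,a)\in q^{\mathbb Z}$. Besides homotopy invariance, excision and long exact sequences, we use three properties.

(a) The stalk at $(p,a)$ is $H^\bullet_{T\times A}(M^p,M'^p)$, with scalars extended to germs of holomorphic functions. The local coordinate is $x=pe^\zeta$, $\zeta\in\mathfrak t$.

(b) If a subtorus $T_0\subset T$ acts trivially, the sheaf is pulled back from $E_{T/T_0}\times A$.

(c) Multiplying a pair by $(V,V\setminus0)$ tensors the sheaf with $\Theta(-V)$. On stalks, this isomorphism is multiplication by $\operatorname{Th}(V^p)\,\vartheta(V)/\mathsf e(V^p)$.

Here $\operatorname{Th}$ and $\mathsf e$ are the ordinary Thom and Euler classes. Ratios like the one in (c) are always formed weight by weight.

**2.1.5.** For an $L\times A$-invariant subset $M\subset X$ and an admissible $\mathcal S'$, put
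$$\mathcal H_L(M;\mathcal S')=\big(\mathcal S'\otimes\operatorname{Ell}^{\rm even}(M,M\setminus Y)\big)^{W_L},\qquad \mathcal H(M)=\mathcal H_G(M;\mathcal S).$$
Forgetting supports sends a section $s$ of $\pi_*\mathcal H(X)$ to a $W$-invariant theta function $\tilde s(x)$ satisfying (3).

In the symplectic case, [O1] works with the image of $\mathcal H(X)$ in $\mathcal S$. We keep the supports for the following reason. If $G$ acts on $Y_{\rm sst}$ with finite stabilizers, then $\mu$ is a submersion along $Y_{\rm sst}$, and (c) gives
$$\mathcal H(X_{\rm sst})=\big(\mathcal S\otimes\Theta(-R^\vee)\otimes\operatorname{Ell}^{\rm even}(Y_{\rm sst})\big)^W.\tag{4}$$
No Kirwan surjectivity is needed for (4).

### 2.2. Resonances

**2.2.1.** For $\sigma\in\Lambda$, let $L_\sigma$ be its centralizer, and let $\mathcal N_\sigma$ be the part of $\mathcal N$ with $\langle v,\sigma\rangle>0$. Set
$$\mathcal S_\sigma=\mathcal S\otimes\Theta(-\mathcal N_\sigma),\qquad \delta_\sigma=z^\sigma\prod_{v\in\mathcal N_\sigma}\big(-q^{1/2}v(1,a)\big)^{\langle v,\sigma\rangle}.\tag{5}$$
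The absolute value $|\delta_\sigma|$ makes sense for all $\sigma\in\Lambda_{\mathbb R}$.

The nonzero weights of $X\oplus\mathfrak g$ cut $\Lambda_{\mathbb R}$ into a fan. A *ray* will mean the primitive generator of a one-dimensional cone of this fan. If $\lambda\in\Lambda$ lies in the smallest closed cone containing $\sigma$, then
$$\text{the multiplier of }\mathcal S_\sigma\text{ for }\lambda\text{ equals }\delta_\lambda .\tag{6}$$
This follows from (1) and (3), because self-duality gives $Q(\lambda,\cdot)=\sum_{v\in\mathcal N_\sigma}\langle v,\lambda\rangle\langle v,\cdot\rangle$.

**2.2.2.** Let $\Sigma_\theta$ be the finite set of dominant rays $\sigma$ with $\langle\theta,\sigma\rangle>0$. Define
$$\Delta_\sigma=\{\delta_\sigma\in q^{\mathbb Z}\}\subset\mathsf B,\qquad\Delta=\bigcup_{\sigma\in\Sigma_\theta}\Delta_\sigma .$$
Each $\Delta_\sigma$ is a divisor, smooth over $A$. By (6), the restriction of $\mathcal S_\sigma$ over $\Delta_\sigma$ descends to $E_{T/\sigma}$. For a component $D$ of $\Delta_\sigma$, let
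$$m_\sigma(D)=\chi\big(\mathcal H_{L_\sigma/\sigma}(X^\sigma;\mathcal S_\sigma)\big)$$
be the Euler characteristic on the fiber over a general point of $D$. For all other irreducible divisors, put $m_\sigma(D)=0$.

**Theorem 1.** *Let $\theta$ be any character of $G$, and let*
$$\iota^i:R^i\pi_*\mathcal H(X)\to R^i\pi_*\mathcal H(X_{\rm sst})$$
*be the restriction maps. Then $\iota^0$ is injective, and every $\iota^i$ is an isomorphism outside $\Delta$. For each irreducible divisor $D\subset\mathsf B$,*
$$\sum_i(-1)^i\big(\operatorname{length}_D\operatorname{coker}\iota^i-\operatorname{length}_D\ker\iota^i\big)=\sum_{\sigma\in\Sigma_\theta}m_\sigma(D).\tag{7}$$

We write $\mathsf{Stab}_\theta=(\iota^0)^{-1}$.

**2.2.3.** Suppose the stabilizers on $Y_{\rm sst}$ are finite. Then the support of $\mathcal H(X_{\rm sst})$ is finite over $\mathsf B$. In the smooth case with $Q>0$, all higher direct images therefore vanish, and (7) is the length of the cokernel itself.

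If, moreover, $G$ is a torus, then $m_\sigma(D)$ is the determinant of $\frac12\operatorname{tr}_{X^\sigma}$ on $\Lambda/\sigma$. This is positive, so every component of $\Delta$ is a pole of $\mathsf{Stab}_\theta$. The same holds for hypertoric orbifolds with $\hbar\ne1$, since then $\mathcal H(X)=\mathcal S$ wherever $\hbar\notin q^{\mathbb Z}$.

### 2.3. Proof of Theorem 1

**2.3.1.** Admissibility is used in the following form. Write $K_L=K\cap L$.

**Lemma 2.1.** *Let $\mathcal S'$ be admissible for $G$, and let $M$ be a pair of $K_L\times A$-spaces. Restriction to $M$ gives an isomorphism*
$$\big(\mathcal S'\otimes\operatorname{Ell}(K\times_{K_L}M)\big)^W\cong\big(\mathcal S'\otimes\operatorname{Ell}(M)\big)^{W_L}.$$

*Proof.* Let $K^p$ be the centralizer of the subgroup attached to $p$ in §2.1.4. Its Weyl group is the stabilizer of $[p]\in E_T$, and acts on the fiber of $\mathcal S'$ by a character $\epsilon$. By admissibility, $\epsilon$ factors through $\pi_0(K^p)$. The completed stalk on the left is therefore the completed $K^p\times A$-equivariant cohomology of $(K\times_{K_L}M)^p$ with coefficients in $\epsilon$.

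The group $K_L$ is the centralizer of a torus. By conjugacy of maximal tori in $K^p$, the fixed locus is thus the disjoint union of the spaces $K^{p'}\times_{K_L^{p'}}M^{p'}$, where $[p']$ runs over $W[p]/W_L$. The induction isomorphism in ordinary equivariant cohomology now gives the completed stalk on the right. ∎

**2.3.2.** We recall the stratification of the unstable locus [Ki, Ho]. Let $\sigma$ be a primitive dominant cocharacter with $\langle\theta,\sigma\rangle>0$. Let $X^\sigma_\circ\subset X^\sigma$ be the semistable locus for $L_\sigma$ and the rational character $\theta-\langle\theta,\sigma\rangle\sigma/|\sigma|^2$.

Only finitely many $X^\sigma_\circ$ are nonempty. The unstable locus is the disjoint union of the smooth locally closed subvarieties
$$S_\sigma=G\times_{P}(X^\sigma_\circ\times X_{<0})=K\times_{K_{L_\sigma}}(X^\sigma_\circ\times X_{<0}).$$
Here subscripts refer to $\sigma$-weights, and $\operatorname{Lie}P=\mathfrak g_{\le0}$. The strata can be removed one at a time, each being closed in what remains.

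**Lemma 2.2.** *Let $M$ be an open union of strata in which $S_\sigma$ is closed. For every admissible $\mathcal S'$ there is an exact sequence*
$$0\to\mathcal H_{L_\sigma}\big(X^\sigma_\circ;\mathcal S'\otimes\Theta(-\mathcal N_\sigma)\big)\to\mathcal H_G(M;\mathcal S')\to\mathcal H_G(M\setminus S_\sigma;\mathcal S')\to0 .$$

*Proof.* At $y\in X^\sigma_\circ$ the action map $\mathfrak g_{>0}\to X_{>0}$ is injective. Dually, $d\mu:X_{<0}\to R^\vee_{<0}$ is onto, as observed in [O1]. Hence the component
$$\mu_{<0}:X^\sigma_\circ\times X_{<0}\to R^\vee_{<0}$$
is a submersion along $X_\circ^\sigma$, and then everywhere by $\sigma$-equivariance.

Let $M'$ be its zero set. Then $K\times_{K_{L_\sigma}}M'$ is a closed submanifold of $M$ containing $Y\cap S_\sigma$. On $M'$ the moment map depends only on the projection to $X^\sigma_\circ$. So the flow of $\sigma$ retracts $(M',M'\setminus Y)$ onto $(X^\sigma_\circ,X^\sigma_\circ\setminus Y)$. Along $X^\sigma_\circ$, the normal bundle $\nu$ of our submanifold satisfies
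$$\nu\oplus\mathfrak g_{>0}\cong X_{>0}\oplus R^\vee_{<0}.$$
By Lemma 2.1, property (c) and (1), the cohomology of $M$ with supports in $Y\cap S_\sigma$ is the first term of the sequence. The same holds in odd degree.

It remains to see that the long exact sequence breaks up. The first map, followed by restriction to $X^\sigma_\circ$, is multiplication by the elliptic Euler class of $\nu$. This class divides $\vartheta(X_{>0}\oplus R^\vee_{<0})$, which is nonzero on every fiber of $E_T\to E_{T/\sigma}$. By (b), the composition is injective in both parities. ∎

**2.3.3.** For a sheaf $\mathcal K$ whose direct images are torsion, put
$$\ell_D(\mathcal K)=-\sum_i(-1)^i\operatorname{length}_DR^i\pi_*\mathcal K .$$
This is additive in short exact sequences.

**Lemma 2.3.** *Let $\mathcal K=\mathcal H_L(M;\mathcal S')$. Let $\sigma$ be a primitive central cocharacter of $L$ which fixes $M$ pointwise, has $\langle\theta,\sigma\rangle>0$, and has multiplier $\delta_\sigma$ on $\mathcal S'$. Then $\pi_*\mathcal K=0$, and all $R^i\pi_*\mathcal K$ are supported on $\Delta_\sigma$. For a component $D$ of $\Delta_\sigma$,*
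$$\ell_D(\mathcal K)=\chi\big(\mathcal H_{L/\sigma}(M;\mathcal S')\big)$$
*over a general point of $D$. This number vanishes if there is a central cocharacter $\lambda$, independent of $\sigma$, which fixes $M$ and whose multiplier does not depend on $x$.*

*Proof.* Let $\varphi:E_T\to E_{T/\sigma}$. On its fibers, $\mathcal S'$ is the Poincaré bundle with parameter $\delta_\sigma$. So $\varphi_*\mathcal S'=0$, and $R^1\varphi_*\mathcal S'$ is the descended line bundle on $E_{T/\sigma}\times\Delta_\sigma$.

By (b), the elliptic cohomology sheaf is pulled back from $E_{T/\sigma}\times A$, over which $E_{T/\sigma}\times\Delta_\sigma$ is flat. The projection formula gives
$$R^{i+1}\pi_*\mathcal K=R^i\pi_*\big(\mathcal H_{L/\sigma}(M;\mathcal S')|_{\Delta_\sigma}\big),$$
which proves all but the last claim.

For that claim, choose a character $\kappa$ of $L$ with $\langle\kappa,\sigma\rangle=0\ne\langle\kappa,\lambda\rangle$. Twist the multipliers by $t^{\langle\kappa,\cdot\rangle}$. This does not change the Euler characteristic. For general $t$ it makes the bundle nontrivial of degree zero along $\lambda(E)$, and so kills all cohomology. ∎

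**2.3.4.** By Lemma 2.2, the map $\mathcal H(X)\to\mathcal H(X_{\rm sst})$ is onto. Its kernel is filtered by the sheaves
$$\mathcal K_\sigma=\mathcal H_{L_\sigma}(X^\sigma_\circ;\mathcal S_\sigma).$$
The smallest cone containing $\sigma$ has a ray $\lambda$ with $\langle\theta,\lambda\rangle>0$. By (6), Lemma 2.3 applies to $\mathcal K_\sigma$ and $\lambda$. This proves the first two assertions of the theorem.

The left side of (7) equals $\sum_\sigma\ell_D(\mathcal K_\sigma)$. If $\sigma$ is not a ray, its term vanishes by the last part of Lemma 2.3.

If $\sigma\in\Sigma_\theta$, apply Lemma 2.2 to the unstable strata of $X^\sigma$ for $L_\sigma$, with the bundle $\mathcal S_\sigma$. Their cocharacters $\sigma'$ are independent of $\sigma$, because the shifted character vanishes on $\sigma$. On each graded piece the multiplier for $\sigma$ is still $\delta_\sigma$, and by self-duality the multiplier for $\sigma'$ is independent of $x$. These pieces therefore have $\ell_D=0$. Hence
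$$\ell_D(\mathcal K_\sigma)=\ell_D\big(\mathcal H_{L_\sigma}(X^\sigma;\mathcal S_\sigma)\big)=m_\sigma(D),$$
even when $X_\circ^\sigma$ is empty. This proves (7). ∎

## 3. Vertex functions and monodromy

### 3.1. Orbifold quasimaps

**3.1.1.** From now on, $G$ acts on $Y_{\rm sst}$ with finite stabilizers. Then $Y_{\rm sst}$ lies in the stable locus $X_{\rm st}$, and $\mathcal Y=[Y_{\rm sst}/G]$ is a smooth orbifold with tangent class
$$\mathcal T=X-\mathfrak g-R^\vee .$$
Examples excluded in [O1] include all non-unimodular hypertoric orbifolds, and $T^*\operatorname{Sym}^{2k+1}\mathbb C^2$, $k\geq 1$, for $G=GL_2$. An example with no polarization is
$$G=SL_2\times\mathbb C^\times,\qquad X=\operatorname{Sym}^3\mathbb C^2\oplus T^*(\mathbb C^2\oplus\theta\otimes\mathbb C^2),$$
where $\theta$ is the second projection. Here $\operatorname{tr}_X(\alpha^\vee)^2=28$, and the stabilizers are finite because $X^{\alpha^\vee}=0$.

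We fix $a\in A$ such that
$$|v(1,a)|>1\ \text{ for all weights }v\text{ of }X+q^{-1}R,\qquad \kappa(a)\notin q^{\mathbb Z}\ \text{ for all characters }\kappa\ne1\text{ of }A.\tag{8}$$
Such $a$ exist whenever $A$ contains the scalars.

**3.1.2.** Let $r$ be a common multiple of the orders of the stabilizers, and let $C$ be $\mathbb P^1$ with a $\mu_r$-point at $\infty$. Let $\mathsf{QM}$ be the stack of maps $C\to[Y/G]$ that send $\infty$ to $\mathcal Y$; see [CCK]. It has evaluation maps $\operatorname{ev}_0$ to $[X/G]$ and $\operatorname{ev}_\infty$ to the inertia stack $I\mathcal Y$. An $r$-fold cover of $\mathbb C^\times_q$ acts on it.

For $\sigma\in\Lambda_{\mathbb Q}$, let $V_{[\sigma]}\subset V$ be the sum of the weight spaces with $\langle v,\sigma\rangle\in\mathbb Z_{\ge0}$. Let $P_\sigma$ be the connected group with Lie algebra $\mathfrak g_{[\sigma]}$. The fixed locus of $\mathsf{QM}$ is the disjoint union of
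$$\mathsf M_\sigma=\big[(Y_{\rm sst}\cap X_{[\sigma]})/P_\sigma\big],\qquad\sigma\in\Lambda_{\mathbb Q}/W ;$$
compare [We]. Indeed, an equivariant bundle on $\mathbb A^1$ is given by a cocharacter $\sigma$ of the cover. Its invariant sections are $\sigma(t)y$ with $y\in X_{[\sigma]}$, and its invariant automorphisms are $\sigma(t)g\sigma(t)^{-1}$ with $g\in P_\sigma$. For $y\in Y_{\rm sst}$ the map extends uniquely over $\infty$, where it lands in the sector of $e^{2\pi i\sigma}$.

**3.1.3.** A weight $v$ of $\mathcal T$, with $d=\langle v,\sigma\rangle$ and fractional part $\{d\}$, contributes
$$v\,\frac{q^d-q^{\{d\}-1}}{1-q^{-1}}\ \text{ to }T_{\rm vir},\qquad\frac{\phi(q^{1-\{d\}}/v)}{\phi(q^{-d}/v)}\ \text{ to }\operatorname{Sym}T_{\rm vir}^\vee .\tag{9}$$
The fixed part of $T_{\rm vir}$ is $\mathcal T_{[\sigma]}$. Thus the virtual structure of $\mathsf M_\sigma$ is that of the zero locus of $\mu:X_{[\sigma]}\to R^\vee_{[\sigma]}$. Define the $q$-Gamma class on $I\mathcal Y$ by
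$$\boldsymbol\Gamma=\prod_{v\in\mathcal T}\phi(q^{1-\{d\}}/v)^{-1}.$$

Let $Q'=\frac12\operatorname{tr}_{\mathcal T}$. By (9), on $\mathsf M_\sigma$ we have
$$K_{\rm vir}^{1/2}=\prod_{v\in\mathcal T}q^{-(d^2+d+\{d\}-\{d\}^2)/4}\,v^{-(d+1-\{d\})/2}.$$
Since $\sum d=0$, this agrees with
$$\ell_\sigma=q^{-Q'(\sigma,\sigma)/2}\,x^{-Q'\sigma}$$
up to a monomial shift of $z$ and a factor pulled back from $I\mathcal Y$. We normalize the symmetrized virtual structure sheaf by $\widehat{\mathcal O}_{\rm vir}=\mathcal O_{\rm vir}\otimes\ell_\sigma$ on $\mathsf M_\sigma$.

For $\rho\in K_G(X)=K_G(\mathrm{pt})$, the vertex with descendents is defined by localization:
$$\langle\rho,\mathsf{VwD}(\beta)\rangle=\chi\big(\mathsf{QM},\,z^{\deg}\,\widehat{\mathcal O}_{\rm vir}\otimes\operatorname{ev}_0^*\rho\otimes\operatorname{ev}_\infty^*\beta\big).\tag{10}$$

**3.1.4.** We evaluate (10) at $a$ by the equivariant Kawasaki formula [Ka, Ve]. It is a sum of integrals over the loci in $\mathsf M_\sigma$ fixed by $(h,a)$, with $h\in T$. So $\beta$ enters through its Chern characters on the loci fixed by both $e^{2\pi i\sigma}$ and $(h,a)$.

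Let $\gamma$ be a section of (4), with germs $\gamma_p$ for $p\in T$. Its multipliers are those of (3), with $Q'$ in place of $Q$. Extending [AL], we define $\operatorname{ch}(\gamma)$ by the components
$$\operatorname{ch}(\gamma)_{e^{2\pi i\sigma},\,h}=z^{-\sigma}\,\ell_\sigma^{-1}\,\gamma_{q^\sigma h},\qquad x=he^\zeta .\tag{11}$$
By (3), the right side is unchanged when $\sigma$ is shifted by $\Lambda$, so it depends only on the sector. Fractional powers in (10) and (11) are taken with the same logarithms of $z$ and $h$. These choices cancel in the formula below.

### 3.2. The integral formula

**3.2.1.** Put
$$\boldsymbol\Phi=\frac{\phi(q)^{\operatorname{rk}G}\prod_\alpha\phi(x^\alpha)}{\phi(X^\vee)\,\phi(qR^\vee)},$$
where $\alpha$ runs over the roots. Let $\mathcal D_\rho\subset\mathsf Z$ be the domain
$$\big|q^{\langle\kappa,\sigma\rangle}\,\delta_\sigma(a,z)\big|<1\quad\text{for all weights }\kappa\text{ of }\rho\text{ and all rays }\sigma\text{ with }\mathsf M_\sigma\ne\varnothing .$$
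These rays satisfy $\langle\theta,\sigma\rangle>0$ by stability. Hence $\mathcal D_\rho$ is nonempty, and it is connected because it is logarithmically convex. Integrals over cosets of compact groups always use the Haar measure of mass one.

**Theorem 2.** *Assume (2) and (8), and let $G$ act on $Y_{\rm sst}$ with finite stabilizers. Let $z\in\mathcal D_\rho$, let $s$ be a germ of $\pi_*\mathcal H(X)$ at $(a,z)$, and let $\gamma$ be its restriction to $X_{\rm sst}$. Then*
$$\big\langle\rho,\mathsf{VwD}\big(\operatorname{ch}(\gamma)\otimes\boldsymbol\Gamma\big)\big\rangle=\frac1{|W|}\int_{|x|=1}\rho\;\tilde s\;\boldsymbol\Phi,\tag{12}$$
*and the series on the left converges absolutely. In particular, if $(a,z)\notin\Delta$, then (12) holds for every $\gamma$, with $s=\mathsf{Stab}_\theta(\gamma)$.*

For a free polarized action, this is Theorem 3 of [O1], up to the normalizations of §3.1.3.

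**3.2.2.** The right side of (12) is defined for all $z$ and does not involve $\theta$. Together with Theorem 1, this gives the following.

**Corollary 3.1.** *The left side of (12), as a linear functional of $\gamma$, continues meromorphically to $\mathsf Z$, with poles only on $\Delta$. If $\theta'$ is another character with finite stabilizers, the continued functionals for $\theta$ and $\theta'$ are identified by*
$$\gamma\mapsto\mathsf{Stab}_{\theta'}^{-1}\,\mathsf{Stab}_\theta(\gamma).$$

### 3.3. Proof of Theorem 2

**3.3.1.** We first write the left side of (12) as a sum over points of $T$. Grade $V^p$ by giving degree $n$ to the weights with $v(p,a)=q^n$. Call $p$ *effective* if $X^p_{\ge0}$ meets $Y_{\rm sst}$.

If $p$ is effective, we can choose weights $v_j$ of $X^p$ whose restrictions to $T$ form a rational basis. Let $n_j$ be their degrees, define $\sigma$ by $\langle v_j,\sigma\rangle=n_j$, and set $h=q^{-\sigma}p$. For any character $v$, some product $v^N\prod v_j^{-k_j}$ with $N>0$ is a character of $A$. The second condition in (8) therefore gives, for $n\in\mathbb Z$,
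$$v(p,a)=q^n\iff\langle v,\sigma\rangle=n\ \text{ and }\ v(h,a)=1 .$$

Thus $p=q^\sigma h$ is a $W$-equivariant bijection between effective points and the pairs $(\sigma,h)$ that occur in the Kawasaki formula. The centralizer $P^p$ of $h$ in $P_\sigma$ has Lie algebra $\mathfrak g^p_{\ge0}$, and its Weyl group is the stabilizer $W_p$ of $p\in T$.

By (9) and (11), the left side of (12) is $\sum I_p$, summed over effective $p\in T/W$, where
$$I_p=\int_{[(X^p_{\ge0}\cap X_{\rm st})/P^p]}\mu^*\operatorname{Th}\big((R^\vee)^p_{\ge0}\big)\;\rho\,\gamma_p\,\frac{\mathsf e(\mathcal T^p_{\ge0})}{\phi(\mathcal T^\vee)} .\tag{13}$$
Functions here are expanded at $x=pe^\zeta$, and each zero weight of $\mathfrak g$ contributes $\phi(q)$. We will see in §3.3.5 that the integrand has compact support.

**3.3.2.** Now consider $\omega=\rho\,\tilde s\,\boldsymbol\Phi$. The factors of its denominator that vanish at a point $p\in T$ correspond to the weights of
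$$\mathcal V_p=X^p_{\ge0}\oplus R^p_{>0}.$$
By (8), these weights are positive on
$$u(p)=\log|p|/\log|q|\in\Lambda_{\mathbb R}.$$

For each of the finitely many subspaces $\mathcal V_p$, fix a subtorus $T'$ complementary to the identity component of the kernel of the $T$-action. Call $\eta$ *regular* if it lies in the span of the weights of $\mathcal V_p$, but in no smaller subspace spanned by them. Then $\mathcal V_p/\!\!/_\eta T'$ is a compact toric orbifold, possibly empty. Define
$$\operatorname{Res}^\eta_p\omega=\int_{\mathcal V_p/\!\!/_\eta T'}\mathsf e(\mathcal V_p)\,\omega(pe^\zeta).\tag{14}$$
This is unchanged when $\eta$ is multiplied by a positive number. Note that $\theta$ itself need not be regular.

**Proposition 3.2.** *There is $\varepsilon>0$ such that, for all $p\in T$ and all regular $\eta$ with $|\eta-\theta|<2\varepsilon$,*
$$\operatorname{Res}^\eta_p\omega=\begin{cases}|W_p|\,I_p,&p\text{ effective},\\0,&\text{otherwise}.\end{cases}$$

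The proof takes up §§3.3.3–3.3.5. In the smooth case, ignore $\xi$ and take $\psi$ to be the inclusion.

**3.3.3.** We lift the integrand of (14) to a class with small support. Fix invariant Hermitian metrics, and let
$$\mathsf w(y,\xi)=\langle\mu(y),\xi\rangle .$$
This function is $G\times A$-invariant, so it vanishes on $\mathcal V_p$ for degree reasons. Define $\nabla=\nabla(y,\xi)\in X$ by $d_y\mathsf w=(\,\cdot\,,\nabla)$. Then $\nabla=0$ exactly when $\xi y=0$.

Consider the map
$$\psi:\mathcal V_p\to X^p,\qquad\psi(y,\xi)=y+\tau\nabla,\qquad\tau=(1+c_1|\xi|)^{-1}.$$
It is equivariant for the compact torus. If the constant $c_1$ is large, then
$$\operatorname{Re}\mathsf w(\psi,\xi)=\tau|\nabla|^2+\tau^2\operatorname{Re}\mathsf w(\nabla,\xi)>0\qquad\text{whenever }\xi y\ne0 .\tag{15}$$
So $\psi^{-1}(Y)=\{\mu(y)=0,\ \xi y=0\}$. The germ of $s$ at $p$ gives a class $s_p$ of the pair $(X^p,X^p\setminus Y)$. Its pullback $\psi^*s_p$ is a lift of $\tilde s(pe^\zeta)$ supported on $\psi^{-1}(Y)$.

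Let $\mu_{\mathbb R}$ be the real moment map on $X\oplus R$, so that $\langle\mu_{\mathbb R}(y),H\rangle=(Hy,y)$ for Hermitian $H\in\mathfrak g$. On $\mathcal V_p$, only its components along $\mathfrak g^p$ can be nonzero. Choose a Borel subalgebra $\mathfrak b=\mathfrak t\oplus\mathfrak n$ of $\mathfrak g^p$ inside $\mathfrak g^p_{\ge0}$, with group $B$. On $\mathcal V_p$ we may then write
$$\mu_{\mathbb R}=(\mu_T,\mu_{\mathfrak n}),\qquad\operatorname{Re}(\mu_{\mathfrak n},\nu)=\langle\mu_{\mathbb R},\nu+\nu^*\rangle\quad(\nu\in\mathfrak n).$$

The class $\mu_{\mathfrak n}^*\operatorname{Th}(\mathfrak n)$ lifts $\mathsf e(\mathfrak n)$, which divides the numerator of $\boldsymbol\Phi$ at $p$. Hence the integrand of (14) lifts to
$$\psi^*s_p\cdot\mu_{\mathfrak n}^*\operatorname{Th}(\mathfrak n)\cdot\rho\,\boldsymbol\Phi\,\frac{\mathsf e(\mathcal V_p)}{\mathsf e(\mathfrak n)},\tag{16}$$
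which is supported on $\mathcal C=\{\mu(y)=0,\ \xi y=0,\ \mu_{\mathfrak n}=0\}$.

**3.3.4.** We claim that
$$\mathcal C\cap\mu_T^{-1}(\theta)\subset Y_{\rm sst}\times\{0\}.\tag{17}$$
At a point of this intersection, $\mu_{\mathbb R}(y)+[\xi,\xi^*]=\theta$. Pairing with $[\xi,\xi^*]$ and using $\xi y=0$ gives
$$|\xi^*y|^2+\big|[\xi,\xi^*]\big|^2=0 .$$
So $\mu_{\mathbb R}(y)=\theta$, and $y$ is semistable. Its stabilizer is finite, which forces $\xi=0$. This proves (17).

The map $\mu_T$ is proper on $\mathcal V_p$. If $p$ is not effective, the left side of (17) is empty. The same is then true for all $\eta$ near $\theta$, and the residue vanishes.

If $p$ is effective, then $T'=T$, and $T$ acts with finite stabilizers near the compact set in (17). There $\mu_T$ is a submersion. By Stokes' theorem, the integral of (16) over the reduction at level $\eta$ is constant for $\eta$ near $\theta$. It may be computed at $\eta=\theta$, in any small neighborhood of that set.

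The set $\mathcal C$ depends only on the pair $(\mathcal V_p,\mathfrak n)$. There are finitely many such pairs, so one $\varepsilon$ works for all $p$.

**3.3.5.** On a small neighborhood of the set in (17), $\psi$ takes values in a tubular neighborhood of $Y^p_{\rm sst}$. There, by (c),
$$s_p=\gamma_p\;\frac{\vartheta(R^\vee)}{\mathsf e((R^\vee)^p)}\;\mu^*\operatorname{Th}\big((R^\vee)^p\big).$$

Let $\xi^\dagger\in(R^\vee)^p_{<0}$ be the Hermitian dual of $\xi$. Consider the linear homotopy from $\mu\circ\psi$ to $\mu(y)+\xi^\dagger$. If $\xi\ne0$, then $\xi y\neq0$, and by (15) each map in the homotopy pairs with $\xi$ to a number with positive real part. If $\xi=0$, each map equals $\mu(y)$. The zero set is therefore constant along the homotopy, and
$$(\mu\circ\psi)^*\operatorname{Th}\big((R^\vee)^p\big)=\mu^*\operatorname{Th}\big((R^\vee)^p_{\ge0}\big)\cdot\operatorname{Th}(R^p_{>0})\cdot\frac{\mathsf e((R^\vee)^p_{<0})}{\mathsf e(R^p_{>0})}.$$
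The last ratio is the sign produced by the antilinear map $\xi\mapsto\xi^\dagger$.

The Thom classes of $R^p_{>0}$ and $\mathfrak n$ restrict the integral to $\{\xi=0,\ \mu_{\mathbb R}=\theta\}$, modulo the compact torus. A $G$-stable point of $X^p$ is also stable for the connected group with Lie algebra $\mathfrak g^p$. By the Kempf–Ness theorem and the Iwasawa decomposition, its $B$-orbit meets $\mu_{\mathbb R}^{-1}(\theta)$ in exactly one orbit of the compact torus. So the integral becomes one over $[(X^p_{\ge0}\cap X_{\rm st})/B]$, with compact support.

To check transversality and orientations, identify $\Lambda_{\mathbb R}\oplus\mathfrak n$ with the Hermitian part of $\mathfrak g^p$. At a point with $\mu_{\mathbb R}=\theta$, the derivative of $\mu_{\mathbb R}$ along this subspace is the positive definite form $2\operatorname{Re}(Hy,H'y)$. The intersection is thus transverse and carries the complex orientation.

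Collecting the factors, we obtain
$$\operatorname{Res}_p^\eta\omega=\int_{[(X^p_{\ge0}\cap X_{\rm st})/B]}\mu^*\operatorname{Th}\big((R^\vee)^p_{\ge0}\big)\;\rho\,\gamma_p\;\vartheta(R^\vee)\,\boldsymbol\Phi\;\frac{\mathsf e(X^p_{\ge0})}{\mathsf e(\mathfrak n)\,\mathsf e((R^\vee)^p_{\ge0})}.$$
With the convention of (13) for zero weights, $\vartheta(R^\vee)\boldsymbol\Phi=1/\phi(\mathcal T^\vee)$. So this integrand is the integrand of (13) times $\mathsf e(\mathfrak g^p_{\ge0}/\mathfrak b)$. Integration over the fibers $P^p/B$ gives their Euler characteristic, which is $|W_p|$. This proves Proposition 3.2. ∎

**3.3.6.** Next we bound the residues. Call $\Omega\subset T$ *periodic* if it is a union of $q^\Lambda$-translates of finitely many cosets of compact subtori, and each of these cosets is contained in or disjoint from each hypersurface $v=q^n$. Here $v$ is a weight of $X+q^{-1}R$ and $n\in\mathbb Z$.

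**Lemma 3.3.** *If $\Omega$ is periodic, then for $p\in\Omega$ and regular $\eta$,*
$$|\operatorname{Res}_p^\eta\omega|\le\operatorname{const}\sum_{\kappa\in\rho}\big|q^{\langle\kappa,u\rangle}\delta_u\big|,\qquad u=u(p).$$
*The constant is independent of $p$ and $\eta$, and is locally uniform in $z$.*

*Proof.* The residue is obtained by applying one of finitely many differential operators to $\mathsf e(\mathcal V_p)\,\omega(pe^\zeta)$ at $\zeta=0$. By Cauchy's estimate, it suffices to bound this function on a polydisc of fixed radius.

Put $M(v)=\prod_{n\ge0}\max(1,|q^n/v|)$. We always have $|\phi(1/v)|\le\operatorname{const}M(v)$. By periodicity, on a small polydisc independent of $p$, each factor of the denominator satisfies the reverse inequality, after division by $\langle v,\zeta\rangle$ when $v$ belongs to $\mathcal V_p$.

With $d=\langle v,u\rangle$, up to bounded factors, $M(v)$ equals $1$ for $d\le0$, and
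$$M(v)\asymp|q|^{-d^2/2}\,|q^{1/2}v(1,a)|^{-d}\qquad\text{for }d>0 .$$
On the other hand, (3) gives $|\tilde s|\le\operatorname{const}|q|^{-Q(u,u)/2}|z^u|$. Since $Q(u,u)=\sum_{v\in\mathcal N,\,d>0}d^2$, the Gaussian factors cancel in $|\tilde s|\prod_{v\in\mathcal N}M(v)^{-1}$. What remains is $|\delta_u|$. ∎

**3.3.7.** The effective points $p=q^\sigma h$ lie in a periodic set, and $h$ takes finitely many values. So Lemma 3.3 bounds $I_p$ by a constant times $\sum_\kappa|q^{\langle\kappa,\sigma\rangle}\delta_\sigma|$.

Write $\sigma$ as a nonnegative combination of the rays $\sigma_j$ of its cone. Since $X_{[\sigma]}\subset X_{[\sigma_j]}$, each $\mathsf M_{\sigma_j}$ is nonempty. The function $\log|\delta_u|$ is linear on the cone. Therefore $\sum I_p$ converges absolutely and locally uniformly on $\mathcal D_\rho$.

**3.3.8.** Apply Lemma A.1 of the Appendix with
$$c=t\theta+c_0,\qquad t=1,2,\dots,$$
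where $c_0$ is chosen so that all these points are generic. Modulo $q^\Lambda$ there are finitely many flats. Since the inner product is rational, the points $c_F$ lie in finitely many cosets of $\Lambda$, independently of $t$. So all the integration cycles lie in one periodic set.

Split the sum (18) according to the size of $c_F$. If $|c_F|<\varepsilon t$ and $t$ is large, then $(c-c_F)/t$ is within $2\varepsilon$ of $\theta$. By Proposition 3.2, these terms add up to
$$|W|\sum_{\substack{p\in T/W\ \text{effective}\\|u(p)|<\varepsilon t}}I_p .$$

A nonzero term with $|c_F|\ge\varepsilon t$ satisfies $(c-c_F,c_F)\ge0$. For large $t$ this gives
$$\langle\theta,c_F\rangle\ge\frac{|c_F|\,(|c_F|-|c_0|)}{t}\ge\frac\varepsilon2\,|c_F| .$$
Moving $z$ far in the direction of $\theta$, we find a nonempty open subset of $\mathcal D_\rho$ on which
$$|q^{\langle\kappa,u\rangle}\delta_u|\le e^{-|u|}\qquad\text{whenever }\langle\theta,u\rangle\ge\tfrac\varepsilon2|u|.$$
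The number of terms is polynomial in $t$, and by Lemma 3.3 each is $O(e^{-\varepsilon t})$. Letting $t\to\infty$ proves (12) on this open subset.

Finally, the difference of the two sides of (12) is a homomorphism from the coherent sheaf $\pi_*\mathcal H(X)$, restricted to $\{a\}\times\mathcal D_\rho$, to the structure sheaf. Its image is a coherent ideal that vanishes on an open set. Since $\mathcal D_\rho$ is connected, the image is zero. This proves Theorem 2. ∎

## Appendix A. Shifting the contour

**A.1.** Let $v_i=x^{w_i}/b_i$, with $|b_i|<1$, be a finite collection of functions on $T$. Let
$$\omega=f\Big/\prod_i\phi(1/v_i),$$
with $f$ holomorphic on $T$. The polar hypersurfaces $v_i=q^n$, $n\ge0$, lie over hyperplanes in $\Lambda_{\mathbb R}$ of the form $\langle w_i,u\rangle=\text{const}>0$. Define $\mathcal V_p$ and $\operatorname{Res}_p^\eta$ as in §3.3.2, using the $v_i$ with $v_i(p)\in q^{\mathbb Z_{\geq0}}$.

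A *flat* $F$ is a connected component of an intersection of polar hypersurfaces, with $F=T$ allowed. For $c\in\Lambda_{\mathbb R}$, let $c_F$ be the point of the affine subspace $u(F)$ nearest to $c$.

Call $c$ *generic* if two conditions hold for every flat $F$. First, the cycle $F\cap u^{-1}(c_F)$ meets no hypersurface $v_i=q^n$, $n\in\mathbb Z$, that does not contain $F$. Second, $c-c_F$ is regular at the points of this cycle. These conditions exclude countably many hyperplanes.

**Lemma A.1.** *For generic $c$,*
$$\int_{|x|=1}\omega=\sum_F\ \int_{p\in F,\ u(p)=c_F}\operatorname{Res}_p^{\,c-c_F}\omega .\tag{18}$$
*Nonzero terms satisfy $(c-c_F,c_F)\ge0$. In particular, they have $|c_F|\le|c|$, and their number is polynomial in $|c|$.*

**A.2.** *Proof.* A term vanishes unless $c-c_F$ is a nonnegative combination of the weights of $\mathcal V_p$. These weights are positive on $c_F$, which proves the last assertions.

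Suppose first that the $|b_i|$ are generic, so that the real hyperplanes meet transversally. The terms can then be indexed by sets $J$ of hypersurfaces $v_j=q^{n_j}$ with linearly independent $w_j$. Write $c-c_J=\sum_{j\in J}k_jw_j$. The term of $J$ is present exactly when all $k_j>0$. It is then the average of
$$\omega\prod_{j\in J}(1-q^{n_j}/v_j)$$
over the part of the intersection that lies over $c_J$.

For $c$ near $0$, only $J=\varnothing$ is present, and (18) holds. Move $c$ along a generic path. The sum can change only when some coefficient $k_j$ of some $J$ changes sign.

As $k_j$ becomes positive, the point $c_{J\setminus j}$ crosses from $|q^{n_j}/v_j|<1$ to $|q^{n_j}/v_j|>1$. The two expansions of $1/(1-t)$ differ by the delta function $\sum_{k\in\mathbb Z}t^k$. So, if the term of $J\setminus j$ is present, it decreases by exactly the newly appearing term of $J$. The sum is therefore constant.

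**A.3.** In general, replace $b_i$ by $b_ie^{\epsilon_i}$, and let $\epsilon\to0$ along a generic ray. The flats that tend to $F$ are the translates $e^{\zeta_J}F$. Here $J$ runs over the bases among the weights of $\mathcal V_p$, and $\zeta_J\in\operatorname{Lie}T'$ solves $\langle w_j,\zeta_J\rangle=\epsilon_j$ for $j\in J$.

Since $c$ is generic, we may integrate each of the corresponding terms over the translate of $F\cap u^{-1}(c_F)$ by $e^{\zeta_J}$. At a point $p$ of this cycle, the integrands add up to
$$\sum_{J:\ c-c_F\in\operatorname{cone}(w_J)}\frac{g(\zeta_J,\epsilon)}{|\det w_J|\prod_{i\notin J}\big(\langle w_i,\zeta_J\rangle-\epsilon_i\big)},\qquad g(\zeta,\epsilon)=\omega_\epsilon(pe^\zeta)\prod_{i}\big(\langle w_i,\zeta\rangle-\epsilon_i\big),$$
where $i$ runs over the weights of $\mathcal V_p$.

The function $g$ is holomorphic near the origin. The sum is the fixed point formula for the equivariant integral of $g$ over the compact toric orbifold $\mathcal V_p/\!\!/_{c-c_F}T'$. As $\epsilon\to0$, it therefore tends to (14), uniformly in $p$. This proves (18). ∎
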